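\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fig}{VF}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Multi-splits from simplex faces and symmetry]{Multi-splits of hypersimplices\\ from simplex faces and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schr\"oter classified the multi-splits of hypersimplices.
Their maximal cells are polytopes of nested matroids, obtained from one another by rotating an ordered set partition, and every multi-split comes from a product of simplices via the tropical Stiefel map.
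We give a short proof of both statements.
It rests on the fact that a subdivision cannot cut a simplex face, and on the symmetries that this forces on the cells.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
A polytope can usually be cut into smaller polytopes in a great many ways, even if no new vertices are allowed.
The regular subdivisions are organized by the secondary polytope, whose facets belong to the coarsest ones; see \cite{DRS}.
Few families of such facets are understood.
The simplest are the \emph{splits}, which have two maximal cells.
They go back to the work of Bandelt and Dress on finite metrics \cite{BD}.
Herrmann \cite{Her} generalized them to \emph{$k$-splits}, or \emph{multi-splits}, in which $k$ maximal cells surround an interior cell of codimension $k-1$.

For the hypersimplex $\Delta(d,n)$, Herrmann and Joswig \cite{HJ} determined the splits, and Herrmann \cite{Her} constructed $3$-splits.
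Schr\"oter \cite{Sch} gave the classification for all $k$.
By his Theorem~28, the maximal cells of a $k$-split are the polytopes of $k$ nested matroids, which arise from the cyclic rotations of one ordered set partition.
By his Theorem~14, every $k$-split is the image of a $k$-split of a product of simplices under the tropical Stiefel map.
Early \cite{Ear} used the classification to identify multi-splits with the subdivisions induced by Ocneanu's blades.
The difficulty is that the cells are not assumed to be matroid polytopes.
Indeed, hypersimplices have coarsest subdivisions that are not matroidal; see \cite{CJK}.

The only earlier proof that we know is the one in \cite{Sch}.
It passes to a vertex figure with additional points, eliminates these points, and concludes from the theory of the Stiefel map that the cells are matroid polytopes.
It then builds a partial order on the components of a matroid and uses minors to show that this order is total.
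Our proof needs none of these steps.
In particular it bypasses the elimination lemma, which requires an additional hypothesis; see Remark~\ref{rem:local}.

In Section~\ref{sec:common} we use the simplex faces of $\Delta(d,n)$ to find symmetries of the cells.
Averaging over these symmetries and counting dimensions shows that the common cell is a product of hypersimplices (Proposition~\ref{prop:partition}).
In Section~\ref{sec:nested} we find one ray of the associated fan by minimizing the lifting function over the roots, and we move this ray around with one more symmetry.
This proves the classification (Theorem~\ref{thm:nested}).
Matroids enter only to name the answer.
In Section~\ref{sec:stiefel} we read off the statement on the Stiefel map (Theorem~\ref{thm:stiefel}).
Both enumerations of multi-splits in \cite{Sch} follow as corollaries.

Two ingredients are known, and we include their short proofs.
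Proposition~\ref{prop:fan} is due to Herrmann \cite{Her}.
Lemma~\ref{lem:cone} and the idea of its proof are due to Herrmann, Joswig and Speyer \cite{HJS}; see also \cite{Rin,FR}.
Our use of simplex faces extends the observation in \cite{HJ} that a split cuts no edge.
The exchange in Lemma~\ref{lem:shift} is the shifting operation of extremal set theory, whose relation to nested matroids is known; see \cite{Kli}.

\section{The common cell of a multi-split}\label{sec:common}
\noindent
In this section we determine the cell in which all maximal cells of a multi-split meet.
For $A\subseteq[n]$ we write $e_A=\sum_{i\in A}e_i$ and $x(A)=\sum_{i\in A}x_i$.
For $0<d<n$ the \emph{hypersimplex} is
\[
  \Delta(d,n)\ =\ \{x\in[0,1]^n \mid x([n])=d\}\enspace .
\]
Its vertices are the vectors $e_J$ with $\#J=d$.
We write $\Delta(d,C)$ for the hypersimplex whose coordinates are indexed by a set $C$.

A \emph{subdivision} of a polytope $P$ is a polytopal complex with union $P$ whose vertices are vertices of $P$.
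Let $k\geq2$.
A subdivision $\Sigma$ is a \emph{$k$-split} if it has exactly $k$ maximal cells $P_1,\dots,P_k$, and these share a face $H^\Sigma$ of codimension $k-1$ that is not contained in the boundary of $P$.
This face is the \emph{common cell}.
That it is interior is part of Herrmann's definition; compare \cite[Lemma~7]{Sch}.
It is customary to require also that $\Sigma$ is coarsest, but we will see that this is automatic.

\begin{example}\label{ex:oct}
The octahedron $\Delta(2,4)$ has a $2$-split into the pyramids given by $x_1+x_2\leq1$ and by $x_3+x_4\leq1$.
Their common base is $\Delta(1,\{1,2\})\times\Delta(1,\{3,4\})$.
\end{example}

Every multi-split is cut out by the normal fan of a simplex.

\begin{proposition}[{\cite[Theorem 4.9]{Her}}]\label{prop:fan}
Let $\Sigma$ be a $k$-split of a polytope $P$ whose affine hull misses the origin.
Let $W$ and $L$ be the linear spans of $P$ and $H^\Sigma$, and put $K_s=\pos(P_s)+L$.
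\begin{enumerate}
\item Modulo $L$ the cones $K_s$ are pointed. For each $t$ the cones $K_s$ with $s\neq t$ meet in a ray $\pos(w_t)$, and $K_s=\pos\{w_t\mid t\neq s\}$.
\item There is a $(k-1)$-simplex $D=\conv(m_1,\dots,m_k)\subseteq W\cap L^\perp$ with $\sum_s m_s=0$ whose normal cone at $m_s$ is $K_s$. That is,
\[
  K_s=\{x\in W\mid \langle m_s,x\rangle=f(x)\}\enspace,\quad\text{where } f(x)=\max_t\,\langle m_t,x\rangle\enspace .
\]
\item We have $P_s=P\cap K_s$ and $H^\Sigma=P\cap L=P_1\cap\dots\cap P_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Near a relative interior point of $H^\Sigma$ the cone $K_s$ agrees with $\pos(P_s)$.
As $H^\Sigma$ is an interior face, the $K_s$ give the maximal cones of a complete pointed fan in the $(k-1)$-dimensional space $W/L$.
Each of them has at least $k-1$ facets, and each facet is the intersection with one of the other $k-1$ cones.
Hence $K_s$ is simplicial with facets $K_s\cap K_t$ for $t\neq s$.
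This gives (1).

The vector $-w_1$ lies in no cone that contains $w_1$, so it is interior to $K_1$.
Thus we may scale the $w_t$ to have sum zero.
Modulo $L$, every $x\in W$ has a unique expression $\sum_t\mu_tw_t$ with $\sum_t\mu_t=0$, and $x\in K_s$ if and only if $\mu_s$ is a smallest coefficient.
Defining $m_s$ by $\langle m_s,x\rangle=-\mu_s$ gives (2).

The cells $P_s\subseteq P\cap K_s$ cover $P$ and the cones have disjoint interiors, so $P_s=P\cap K_s$.
The intersection of all cells is $P\cap L=P_1\cap L$, which is the face $H^\Sigma$ of $P_1$.
\end{proof}

In particular, $\Sigma$ is regular with lifting function $f$.
It is also coarsest, because a convex union of two or more of the cones contains all $w_t$ and so is the whole space.
Note that $f$ vanishes on $L$ and is positive elsewhere.

From now on $\Sigma$ is a $k$-split of $\Delta(d,n)$, so that $W=\RR^n$.
We keep the above notation and use two observations repeatedly.
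\begin{itemize}
\item[(A)] \emph{The vertices $e_J$ for which $J$ contains a given $(d-1)$-set lie in a common cone $K_s$. So do those for which $J$ is contained in a given $(d+1)$-set.}
Indeed, they are the vertices of a face of $\Delta(d,n)$ that is a simplex, and a simplex has only the trivial subdivision.
\item[(B)] \emph{If some vectors lie in a common cone $K_s$, then every cone $K_t$ that contains their sum contains each of them.}
Indeed, $f-\langle m_t,\cdot\rangle$ is linear and non-negative on $K_s$, and it vanishes at the sum.
\end{itemize}

To detect symmetries of the cells we use the $n$ points
\[
  q_i\ =\ e_{[n]}-(n-d)\,e_i\enspace .
\]
In Example~\ref{ex:oct} the cone of the first pyramid contains $q_1=(-1,1,1,1)$ and $q_2$, and the cone of the second contains $q_3$ and $q_4$.

\begin{lemma}\label{lem:shift}
Let $q_i\in K_s$.
If $e_J\in P_s$ with $i\in J$, then $e_J-e_i+e_j\in P_s$ for all $j\notin J$.
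Consequently, if $q_i\in K_s$ for all $i$ in a set $C$, then $K_s$, $H^\Sigma$ and $L$ are invariant under the group $\Sym(C)$ that permutes the coordinates in $C$.
\end{lemma}
\begin{proof}
We have
\[
  \sum_{j\notin J}(e_J-e_i+e_j)\ =\ (n-d-1)\,e_J+q_i\ \in\ K_s\enspace .
\]
By (A) the summands on the left lie in a common cone, so by (B) they lie in $K_s$.

If $q_i,q_j\in K_s$, it follows that the transposition of $i$ and $j$ permutes the vertices of $P_s$.
It therefore permutes those facets of $P_s$ that are not in the boundary of $\Delta(d,n)$, namely the $P_s\cap P_t$.
Hence it preserves their intersection $H^\Sigma$, and also $L$ and $K_s=\pos(P_s)+L$.
\end{proof}

A projection of a simplex need not be a simplex.
Averaging, however, behaves well as soon as a single vertex is symmetric.
Let $p_C$ be the average of all elements of $\Sym(C)$.
This is the orthogonal projection that replaces the coordinates in $C$ by their mean.

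\begin{lemma}\label{lem:fold}
If the normal cone of a simplex $S\subset\RR^n$ at some vertex is invariant under $\Sym(C)$, then $p_C(S)$ is a simplex.
\end{lemma}
\begin{proof}
Translate that vertex to the origin, so that $S=\conv(0,v_1,\dots,v_r)$ with linearly independent vectors $v_i$.
The group preserves the polar cone $\pos(v_1,\dots,v_r)$ of the normal cone, and hence permutes its rays.
Vectors $v_i$ whose rays lie in one orbit have averages that are positive multiples of each other.
These averages are positive combinations of the $v_i$ in that orbit, so averages from distinct orbits are linearly independent.
Now $p_C(S)$ is the convex hull of the origin and the longest average from each orbit.
\end{proof}

We can now identify the common cell as the polytope of a partition matroid.

\begin{proposition}\label{prop:partition}
There are a partition $C_1,\dots,C_k$ of $[n]$ and integers $0<d_a<\#C_a$ with
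\[
  H^\Sigma\ =\ \Delta(d_1,C_1)\times\dots\times\Delta(d_k,C_k)\enspace .
\]
The cells can be numbered so that $q_i\in K_a$ for all $i\in C_a$.
\end{proposition}
\begin{proof}
Choose an inclusionwise maximal set $C_1\subseteq[n]$ such that the $q_i$ with $i\in C_1$ lie in a common cone $K_s$.
Choose $C_2\subseteq[n]-C_1$ in the same way, and continue until a partition $C_1,\dots,C_\ell$ of $[n]$ is reached.
Put $c_a=\sum_{i\in C_a}q_i$.
By (B), a cone $K_s$ that contains $c_a$ contains all $q_i$ with $i\in C_a$.
So this cone is invariant under $\Sym(C_a)$ by Lemma~\ref{lem:shift}.
Moreover, by maximality no cone $K_s$ contains two of the points $c_1,\dots,c_\ell$.

The projections $p_{C_a}$ commute and fix every $c_b$.
Let $p_a=p_{C_a}\cdots p_{C_1}$, and let $p_0$ be the identity.
Since $\langle p_a(m_s),x\rangle=\langle m_s,p_a(x)\rangle$, the normal cone of $p_a(D)$ at a vertex $p_a(m_s)$ is $p_a^{-1}(K_s)$.
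It contains $c_b$ if and only if $K_s$ does.

We show by induction that every $p_a(D)$ is a simplex.
Take a vertex of the simplex $p_{a-1}(D)$ whose normal cone $p_{a-1}^{-1}(K_s)$ contains $c_a$.
The group $\Sym(C_a)$ preserves $K_s$ and commutes with $p_{a-1}$, so it preserves this normal cone.
Lemma~\ref{lem:fold} completes the induction step.

No normal cone of $p_\ell(D)$ contains two of $c_1,\dots,c_\ell$.
So this simplex has at least $\ell$ vertices, and therefore its dimension is at least $\ell-1$.
It lies in the $\ell$-dimensional space $U$ spanned by $e_{C_1},\dots,e_{C_\ell}$.
It also lies in $L^\perp$, because $D\subseteq L^\perp$ and $L$ is invariant under every $\Sym(C_a)$.
As $e_{[n]}$ lies in $U$ but not in $L^\perp$, we obtain $U\subseteq L^\perp+\RR e_{[n]}$.
This means that each $x(C_a)$ takes a constant value $d_a$ on $H^\Sigma$.

The vertices of $H^\Sigma$ are $0/1$-vectors, so the $d_a$ are integers and $H^\Sigma\subseteq\prod_a\Delta(d_a,C_a)$.
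Equality holds, since $\prod_a\Sym(C_a)$ preserves $H^\Sigma$ and is transitive on the vertices of this product.
As $H^\Sigma$ is interior, we have $0<d_a<\#C_a$.
Comparing dimensions gives $\ell=k$.
Finally, $c_1,\dots,c_k$ lie in distinct cones, which we number accordingly.
\end{proof}

\section{Nested matroids and multi-splits}\label{sec:nested}
\noindent
In this section we determine how the maximal cells are arranged around the common cell.
We begin with the expected answer.

Let $C_1,\dots,C_k$ be a partition of $[n]$, and let $0<d_a<\#C_a$ be integers with sum $d$.
Following \cite{Ear}, we call the sequence $(C_1,d_1),\dots,(C_k,d_k)$ a \emph{decorated ordered set partition} of type $(d,n)$.
It defines a linear surjection
\begin{equation}\label{eq:y}
  \RR^n\to V=\Bigl\{y\in\RR^k \Bigm| \sum_a y_a=0\Bigr\}\enspace,\qquad y_a=x(C_a)-\frac{d_a}{d}\,x([n])\enspace .
\end{equation}
On the hypersimplex this reads $y_a=x(C_a)-d_a$.
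Let $\eps_1,\dots,\eps_k$ be the unit vectors of $\RR^k$.
For $i\in C_a$ and $j\in C_b$ the vector $e_j-e_i$ is mapped to $\eps_b-\eps_a$.
For $a\neq b$ we call this image a \emph{root}.

\begin{example}\label{ex:nested}
Put $F_h=C_1\cup\dots\cup C_h$ and consider the polytope
\begin{equation}\label{eq:nested}
  \{x\in\Delta(d,n)\mid x(F_h)\leq d_1+\dots+d_h \text{ for } 1\leq h\leq k\}\enspace .
\end{equation}
After sorting the coordinates by blocks, its constraint matrix is an interval matrix.
Such a matrix is totally unimodular, so the vertices are integral; see \cite[Chapter~19]{Schr}.
They are the characteristic vectors of the bases of a \emph{nested matroid}, whose independent sets are the sets $X$ with $\#(X\cap F_h)\leq d_1+\dots+d_h$ for all $h$; see \cite{BM}.
The sets $\emptyset,F_1,\dots,F_k$ are flats because all $d_a>0$, and they are unions of circuits because all $d_a<\#C_a$.
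Every circuit spans some $F_h$, so there are no other cyclic flats.
The matroid is connected, since its polytope has dimension $n-1$.

Read indices modulo $k$.
The roots $\eps_t-\eps_{t-1}$ span $V$ and have sum zero, so their proper subsets generate a complete simplicial fan.
One maximal cone is
\begin{equation}\label{eq:cone}
  \pos(\eps_2-\eps_1,\dots,\eps_k-\eps_{k-1})\ =\ \{y\in V\mid y_1+\dots+y_h\leq0\text{ for all }h\}\enspace ,
\end{equation}
and its preimage in $\Delta(d,n)$ is \eqref{eq:nested}.
The other maximal cones give the polytopes \eqref{eq:nested} of the cyclic rotations of $(C_1,d_1),\dots,(C_k,d_k)$.
Hence these $k$ polytopes form a $k$-split with common cell $\prod_a\Delta(d_a,C_a)$.
This is the subdivision induced by a blade in \cite{Ear}.
\end{example}

We return to an arbitrary $k$-split $\Sigma$, with the partition and numbering of Proposition~\ref{prop:partition}.
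The kernel of \eqref{eq:y} contains $L$ and has the same dimension, so it equals $L$.
Thus we regard the $K_s$ as pointed cones in $V$, and $f$ as a function on $V$ that is positive outside the origin.

\begin{lemma}\label{lem:rotation}
There is a permutation $\nu$ of $[k]$ such that
\begin{equation}\label{eq:roots}
  \eps_b-\eps_a\ \in\ K_a\cap K_{\nu b}\qquad\text{for all } a,b\in[k]\enspace .
\end{equation}
The linear map given by $\eps_b\mapsto\eps_{\nu b}$ sends each cone $K_s$ onto $K_{\nu s}$.
\end{lemma}
\begin{proof}
Let $e_I$ be a vertex of $H^\Sigma$.
Every block has elements inside and outside of $I$.
Lemma~\ref{lem:shift}, applied to $e_I\in P_a$ and $i\in I\cap C_a$, gives $\eps_b-\eps_a\in K_a$ for all $b$.
Next, for each $b$ pick $j\in C_b-I$.
By (A), applied to the subsets of $I\cup\{j\}$, some cone $K_{\nu b}$ contains $\eps_b-\eps_a$ for all $a$.
The map $\nu$ is injective, since a pointed cone cannot contain a root and its negative.

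Write the linear form $\langle m_s,\cdot\rangle$ on $V$ as $\sum_b m(s,b)\,y_b$.
By \eqref{eq:roots} the forms with indices $a$ and $\nu b$ agree on $\eps_b-\eps_a$.
With $g(a)=m(a,a)$ and $h(b)=m(\nu b,b)$ this says
\[
  m(a,b)+m(\nu b,a)\ =\ g(a)+h(b)\enspace .
\]
Subtracting this equation for the pair $(s,b)$ from the one for the pair $(\nu b,s)$ gives
\[
  m(\nu s,\nu b)-m(s,b)\ =\ \bigl(h(s)-g(s)\bigr)+\bigl(g(\nu b)-h(b)\bigr)\enspace .
\]
For $y\in V$ the difference $\sum_b m(\nu s,\nu b)\,y_b-\sum_b m(s,b)\,y_b$ is therefore independent of $s$.
So the form with index $s$ is maximal at $y$ if and only if the form with index $\nu s$ is maximal at $\sum_b y_b\,\eps_{\nu b}$.
\end{proof}

Because of this symmetry it suffices to locate a single ray.

\begin{lemma}\label{lem:ray}
Let $\rho=\eps_t-\eps_c$ minimize $f$ among all roots.
Then $\rho\in K_b$ for every $b\neq t$.
\end{lemma}
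\begin{proof}
By \eqref{eq:roots} we have $\rho\in K_c$ and $-\rho\in K_t$, so $\rho\notin K_t$.
Let $b\notin\{c,t\}$.
One exchange at a vertex of $H^\Sigma$ gives a vertex $e_J$ with image $\rho$.
Pick $i\in J\cap C_b$.
By (A), some cell $P_a$ contains $e_J$ and all $e_J-e_i+e_j$ with $j\notin J$.
In particular $\rho\in K_a$ and $a\neq t$.

Suppose that $a\neq b$.
As $\#(J\cap C_a)\leq d_a<\#C_a$, we may take $j\in C_a-J$.
This shows that $\rho'=\rho-\eps_b+\eps_a$ lies in $K_a$, and $\rho'\neq0$ since $\rho'_t=1$.
The root $\eps_b-\eps_a$ lies in $K_a$ as well, and $f$ is linear on $K_a$.
Hence
\[
  f(\rho)\ =\ f(\rho')+f(\eps_b-\eps_a)\ >\ f(\eps_b-\eps_a)\enspace ,
\]
contrary to the choice of $\rho$.
Thus $a=b$.
\end{proof}

This brings us to the classification, \cite[Theorem~28]{Sch}.

\begin{theorem}\label{thm:nested}
The $k$-splits of $\Delta(d,n)$ are exactly the subdivisions of Example~\ref{ex:nested}.

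Thus every maximal cell of a $k$-split $\Sigma$ is the polytope of a connected nested matroid with the $k+1$ cyclic flats
$\emptyset\subsetneq C_1\subsetneq C_1\cup C_2\subsetneq\dots\subsetneq[n]$,
where $C_1,\dots,C_k$ are the connected components of the partition matroid of $H^\Sigma$ in a suitable order.
The remaining maximal cells are obtained by rotating this order cyclically.
In particular, any one maximal cell determines $\Sigma$.
\end{theorem}
\begin{proof}
Let $\rho=\eps_t-\eps_c$ be as in Lemma~\ref{lem:ray}.
By \eqref{eq:roots} the cone $K_{\nu c}$ contains $-\rho$, and hence not $\rho$.
Therefore $t=\nu c$.
Now apply the linear map of Lemma~\ref{lem:rotation} repeatedly.
For every $a$ in the cycle of $\nu$ through $c$, it follows that the root $\eps_{\nu a}-\eps_a$ lies in all cones $K_s$ with $s\neq\nu a$.
These roots have sum zero, so no pointed cone contains all of them.
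Hence the cycle is all of $[k]$.

Renumber blocks and cells so that $\nu a=a+1$ modulo $k$.
Then, for every $s$, the root $\eps_s-\eps_{s-1}$ spans the ray $\pos(w_s)$ of Proposition~\ref{prop:fan}.
So $K_1$ is the cone \eqref{eq:cone}, the other cones are its rotations, and $\Sigma$ is the subdivision of Example~\ref{ex:nested}.
That example also gives the converse and the description of the matroids.
The cyclic flats of one of these matroids and their ranks determine the sequence of the $(C_a,d_a)$, and hence $\Sigma$.
\end{proof}

Each $k$-split arises from exactly $k$ decorated ordered set partitions, one for each maximal cell.
This gives the count of \cite[Proposition~30]{Sch}.

\begin{corollary}
The number of $k$-splits of $\Delta(d,n)$ is $\frac1k\sum\binom{n}{n_1,\dots,n_k}$.
The sum runs over all integers $n_1,\dots,n_k,d_1,\dots,d_k$ with $0<d_a<n_a$, $\sum_a n_a=n$ and $\sum_a d_a=d$.
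\end{corollary}

\section{Products of simplices and the Stiefel map}\label{sec:stiefel}
\noindent
In this section we relate the multi-splits of the hypersimplex to those of its vertex figures.
Fix a $d$-set $I$.
The neighbours $e_I-e_i+e_j$ of $e_I$, where $i\in I$ and $j\notin I$, are the vertices of
\[
  \fig(e_I)\ =\ \{x\in\Delta(d,n)\mid x(I)=d-1\}\ \cong\ \Delta_{d-1}\times\Delta_{n-d-1}\enspace .
\]
Let $\lambda(i,j)$ be heights on these vertices.
The \emph{tropical Stiefel map} assigns to the vertex $e_J$ of $\Delta(d,n)$ the height
\[
  \pi_\lambda(J)\ =\ \min_\omega\sum_{i\in I-J}\lambda(i,\omega(i))\enspace ,
\]
where $\omega$ runs over the bijections from $I-J$ to $J-I$.
The regular subdivision induced by $\pi_\lambda$ is the \emph{Stiefel image} of the one induced by $\lambda$.

\begin{lemma}[{\cite[Theorem 7]{HJS}}]\label{lem:cone}
Let $\Gamma$ be a regular subdivision of $\fig(e_I)$.
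The maximal cells of its Stiefel image are the sets $\Delta(d,n)\cap(e_I+\pos(Q-e_I))$, where $Q$ is a maximal cell of $\Gamma$.
In particular, $\Gamma$ is a $k$-split if and only if its Stiefel image is a $k$-split.
\end{lemma}
\begin{proof}
The maximal cells of a regular subdivision are the domains of linearity of the lower convex envelope of the heights.
Let $\lambda$ induce $\Gamma$.
For $x\in\Delta(d,n)$ put
\[
  \varphi(x)\ =\ \min\Bigl\{\sum\lambda(i,j)z_{ij}\Bigm| z\geq0,\ \sum z_{ij}(e_j-e_i)=x-e_I\Bigr\}\enspace ,
\]
with sums over $i\in I$ and $j\notin I$.
A feasible matrix $z$ has row sums $1-x_i\leq1$ and column sums $x_j\leq1$.
By the Birkhoff--von Neumann theorem for substochastic matrices, it is a convex combination of incidence matrices of matchings.
Hence $\varphi$ is the lower convex envelope of $\pi_\lambda$.
On $\fig(e_I)$ we have $\sum z_{ij}=1$, so there $\varphi$ is the lower convex envelope of $\lambda$.
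As $\varphi$ is positively homogeneous in $x-e_I$, the first claim follows.

Coning from $e_I$ preserves the number of maximal cells.
Their intersection meets the relative interior after coning if and only if it does so before, and in that case its codimension is unchanged.
\end{proof}

We now obtain \cite[Theorem~14]{Sch}.

\begin{theorem}\label{thm:stiefel}
A $k$-split $\Sigma$ of $\Delta(d,n)$ is the Stiefel image of a $k$-split of $\fig(e_I)$ if and only if $e_I\in H^\Sigma$.
In particular, every $k$-split of $\Delta(d,n)$ is the Stiefel image of a $k$-split of $\Delta_{d-1}\times\Delta_{n-d-1}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cone} every maximal cell of a Stiefel image contains $e_I$, so the condition is necessary.
Conversely, let $e_I\in H^\Sigma$ and put $\lambda(i,j)=f(e_j-e_i)$.
Since $e_I\in L$ and $f$ is subadditive, every bijection $\omega\colon I-J\to J-I$ satisfies
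\[
  f(e_J)\ =\ f(e_J-e_I)\ \leq\ \sum_{i\in I-J}\lambda(i,\omega(i))\enspace .
\]
By Theorem~\ref{thm:nested} we may rotate the blocks so that $e_J$ lies in the cell $P_1$ given by \eqref{eq:nested}.
Then $\#((J-I)\cap F_h)\leq\#((I-J)\cap F_h)$ for all $h$.
Sort $I-J$ and $J-I$ by blocks, and let $\omega$ match them in this order.
The block of $\omega(i)$ never precedes the block of $i$, so every $e_{\omega(i)}-e_i$ lies in $K_1$ by \eqref{eq:cone}.
As $f$ is linear on $K_1$, equality holds for this $\omega$.
Hence $\pi_\lambda(J)=f(e_J)$ for all $J$, and $\pi_\lambda$ induces $\Sigma$.
By Lemma~\ref{lem:cone} the subdivision induced by $\lambda$ is a $k$-split.
\end{proof}

The $k$-splits of $\fig(e_I)$ are regular by Proposition~\ref{prop:fan}.
By Lemma~\ref{lem:cone} and Theorem~\ref{thm:stiefel} they correspond to the $k$-splits of $\Delta(d,n)$ with $d_a=\#(C_a\cap I)$ for all $a$.
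Setting $A_a=C_a\cap I$ and $B_a=C_a-I$ gives \cite[Theorem~32]{Sch}.

\begin{corollary}
The $k$-splits of $\Delta_{d-1}\times\Delta_{n-d-1}$ correspond bijectively to the sequences $(A_1,B_1),\dots,(A_k,B_k)$, up to cyclic rotation, in which the $A_a$ partition $I$ and the $B_a$ partition $[n]-I$ into non-empty sets.
Their number is $k!\,(k-1)!\,S(d,k)\,S(n-d,k)$, where $S$ denotes the Stirling numbers of the second kind.
\end{corollary}

We close by explaining why our argument does not stay within one vertex figure.

\begin{remark}\label{rem:local}
The proof in \cite{Sch} projects all other vertices of $\Delta(d,n)$ centrally from $e_I$ into $\fig(e_I)$.
Lemma~13 of the arXiv version asserts that the non-integral points of this configuration are negligible in each of its multi-splits, so that they do not occur as vertices of cells.
In this generality the assertion fails.
For $d=3$ and $n=6$ take barycentric coordinates $(u;v)$ on $\Delta_2\times\Delta_2$.
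The configuration contains the point $q=(\frac12,\frac12,0;\frac12,\frac12,0)$.
The domains of linearity of $\min(u_1,u_2,v_1,v_2)$ are the four pyramids with apex $q$ over the facets $u_1=0$, $u_2=0$, $v_1=0$ and $v_2=0$.
They share the segment from $q$ to $(0,0,1;0,0,1)$, which is interior and has codimension $3$.
So they form a $4$-split of the configuration with $q$ as a vertex.

For the multi-splits that are induced from $\Delta(d,n)$, which are the ones needed in \cite{Sch}, the assertion follows from Theorem~\ref{thm:stiefel}.
Our proof uses the whole hypersimplex through Lemma~\ref{lem:shift}, which applies (A) at vertices arbitrarily far from $e_I$.
\end{remark}

\begin{thebibliography}{DLRS10}

\bibitem[BD92]{BD}
H.-J. Bandelt and A. Dress,
\emph{A canonical decomposition theory for metrics on a finite set},
Adv. Math. 92 (1992).

\bibitem[BdM08]{BM}
J. Bonin and A. de Mier,
\emph{The lattice of cyclic flats of a matroid},
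Ann. Comb. 12 (2008).

\bibitem[CJK24]{CJK}
L. Casabella, M. Joswig and L. Kastner,
\emph{Subdivisions of hypersimplices: with a view toward finite metric spaces},
arXiv:2402.17665.

\bibitem[DLRS10]{DRS}
J. De Loera, J. Rambau and F. Santos,
\emph{Triangulations: Structures for Algorithms and Applications},
Springer, 2010.

\bibitem[Ear19]{Ear}
N. Early,
\emph{From weakly separated collections to matroid subdivisions},
arXiv:1910.11522.

\bibitem[FR15]{FR}
A. Fink and F. Rinc\'on,
\emph{Stiefel tropical linear spaces},
J. Combin. Theory Ser. A 135 (2015); arXiv:1305.6329.

\bibitem[Her11]{Her}
S. Herrmann,
\emph{On the facets of the secondary polytope},
J. Combin. Theory Ser. A 118 (2011); arXiv:0908.2537.

\bibitem[HJ08]{HJ}
S. Herrmann and M. Joswig,
\emph{Splitting polytopes},
M\"unster J. Math. 1 (2008); arXiv:0805.0774.

\bibitem[HJS14]{HJS}
S. Herrmann, M. Joswig and D. Speyer,
\emph{Dressians, tropical Grassmannians, and their rays},
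Forum Math. 26 (2014); arXiv:1112.1278.

\bibitem[Kli03]{Kli}
C. Klivans,
\emph{Combinatorial properties of shifted complexes},
Ph.D. thesis, MIT, 2003.

\bibitem[Rin13]{Rin}
F. Rinc\'on,
\emph{Local tropical linear spaces},
Discrete Comput. Geom. 50 (2013).

\bibitem[Sch86]{Schr}
A. Schrijver,
\emph{Theory of Linear and Integer Programming},
Wiley, 1986.

\bibitem[Sch17]{Sch}
B. Schr\"oter,
\emph{Multi-splits and tropical linear spaces from nested matroids},
arXiv:1707.02814. All statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
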